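\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cL{\mathcal{L}}
\newcommand\loc{\mathrm{loc}}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Unique continuation with Morrey drift]
{On unique continuation for the Laplacian with drift in Morrey classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inequality $|\Delta u|\leq b|Du|$ in dimension $d\geq3$, where $b$ is small in the scale-invariant Morrey class with exponent $p$. If $p>\max(d-1,d-4/d)$, a nontrivial solution cannot vanish on an open set, although $b$ need not be in weak $L_d$ on any ball. If $p<d-1$, a nontrivial complex solution can. Thus the threshold in dimensions three and four is $d-1$.
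\end{abstract}

\maketitle

\section{Introduction and main result}

Throughout the paper $d\geq3$, points of $\bR^d$ are written as $x=(x^1,\dots,x^d)$, and $e_d=(0,\dots,0,1)$. By $B_r(x)$ we mean the open ball with radius $r$ and center $x$, and $B_r=B_r(0)$. The norm in $L_p(E)$ is denoted by $\|\cdot\|_{p,E}$, with $E$ omitted if it is the whole space. For a Borel function $b\geq0$ on $\bR^d$ and $p\in[1,d]$ put
\begin{equation}\label{morrey}
\bar b_R=\sup_{r\leq R}\ \sup_{x}\ r^{1-d/p}\|b\|_{p,B_r(x)},\qquad 0<R\leq\infty .
\end{equation}

Let $G\subset\bR^d$ be a connected open set. By a solution in $G$ we mean a complex-valued $u\in W^1_{2,\loc}(G)$ such that, in the sense of distributions,
\begin{equation}\label{eq}
\Delta u=f+\Div g,\qquad |f|\leq b|Du|+b^2|u|,\qquad |g|\leq b|u|
\end{equation}
with some locally summable $f,g$. The model case is $|\Delta u|\leq b|Du|$. We ask whether a solution vanishing on a nonempty open set must vanish in $G$.

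Drifts in Morrey classes are by now standard in the solvability theory of elliptic, parabolic, and It\^o equations (see \cite{Kr}). Much less is known about unique continuation for them. Wolff \cite{W92} proved it for $b\in L_d$, and Lu and Wolff \cite{LW} for $b$ with small norm in weak $L_d$. On the Lebesgue scale the exponent $d$ cannot be lowered \cite{KT02}. Ruiz and Vega \cite{RV} treated the Morrey classes in which $r^{1-d/p}$ in \eqref{morrey} is replaced with $r^{\alpha-d/p}$, where $\alpha<1$ and $p\geq(d-2)/(2-2\alpha)$. This range of $p$ disappears as $\alpha$ approaches the scale-invariant value $1$. Scale-invariant Morrey conditions have long been available for the zeroth-order term \cite{CS}. For the drift, to the best of our knowledge, the question was open for every $p<d$.

\begin{theorem}\label{main}
Let
\[
\max(d-1,\,d-4/d)<p\leq d .
\]
There is $\hat b=\hat b(d,p)>0$ with the following property. If $\bar b_{r_0}\leq\hat b$ for some $r_0>0$, then every solution of \eqref{eq} in $G$ which vanishes on a nonempty open set vanishes in $G$.
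\end{theorem}

\begin{remark}
1. Our second result, Theorem \ref{example}, shows that the assertion fails for every $p<d-1$, however small $\hat b$ is. So for $d=3$ and $d=4$ the problem is settled for all $p\ne d-1$. We do not decide the case $p=d-1$, nor, for $d\geq5$, the range $d-1<p\leq d-4/d$. The counterexample is complex-valued.

2. Vanishing on an open set cannot in general be replaced with vanishing of infinite order at a point. For $d\geq5$ this fails already with $b\in L_d$ \cite{W94}.
\end{remark}

\begin{remark}
For $p<d$ the quantity $\bar b_\infty$ is dominated by the weak $L_d$ norm, but the Morrey class is much larger. Let $r_n=2^{-n^2}$, and let $F_n$ be the union of the balls of radius $r_n$ centered at the points of $r_n^{1-p/d}\bZ^d$. Then $b=\delta\sum_n2^{-n}r_n^{-1}I_{F_n}$ satisfies $\bar b_1\leq N\delta$, and no power of $b$ higher than $p$ is summable on any ball. In particular, there is no singular set that one could go around.
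\end{remark}

\begin{remark}
The proof works at unit frequency in a ball of large radius $R$. There the set where $b$ is relatively large can be covered by $o(R)$ cubes. We give the Carleman weight a well at each of them, and the small part of $b$ is left to a lemma of Wolff \cite{W92}. Where the cubes cluster, their wells would be too steep. Such a cluster gets a single shallow well, and an induction on $R$ shows that this suffices. Weights whose radial convexity is adapted to the coefficients were used by Koch and Tataru \cite{KT01}. Our weights are neither radial nor convex.
\end{remark}

\section{Auxiliary results}

By H\"older's inequality it is enough to prove Theorem \ref{main} for $p<d$. Put $s=d-p$, so that $0<s<\min(1,4/d)$. Choose $q$ such that
\[
d/2\leq q<(d+2)/2,\qquad q\leq p,\qquad q(2-s)>p .
\]
If $p<(d+2)/2$, take $q=p$. Otherwise any $q$ close to $(d+2)/2$ will do, since $s<4/d$. For $\theta=s/(2q-p)$ we have $s+\theta(p-q)=sq/(2q-p)<1$. Hence we can fix a slightly larger $\theta$ and an $\ep\in(0,1/50)$ such that
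\begin{equation}\label{param}
s+\theta(p-q)\leq1-10\ep,\qquad s-\theta(2q-p)<-4d(2q+1)\ep .
\end{equation}
Set $\sigma=2q/(q-1)$ and $\sigma'=2q/(q+1)$, so that $1/\sigma'=1/\sigma+1/q$. Positive constants $N,c$ depend only on $d$ and $p$.

We use three known results.

(A) The Fefferman--Phong inequality \cite{Fe,CF}: if $2<p\leq d$, then $\|bv\|_2\leq N\bar b_\infty\|Dv\|_2$ for $v\in W^1_2(\bR^d)$.

(B) The Stein--Tomas theorem \cite[Ch.~IX]{St}, in the following form: if $\delta\leq3/4$, $v\in L_2(\bR^{d-1})$, and $\hat v$ is supported in the $\delta$-neighborhood of the unit sphere, then $\|v\|_{2d/(d-2)}\leq N\delta^{1/2}\|v\|_2$.

(C) Wolff's lemma \cite[Lemma 1]{W92}: let $\nu\ne0$ be a finite positive measure on $\bR^d$ with compact support, and let $B$ be a closed ball. Then there are $k_j\in B$ and disjoint convex sets $E_j$ such that $E_j$ carries at least half of the mass of $e^{k_j\cdot x}\nu(dx)$ and $\sum_j|E_j|^{-1}\geq c|B|$.

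For $q=d/2$ the next lemma is due to Kenig, Ruiz, and Sogge \cite{KRS}; see \cite{JKL} for other exponents. We include a short proof.

\begin{lemma}\label{linear}
If $1/2\leq|k|\leq2$ and $v\in C_0^\infty(\bR^d)$, then
$\|e^{k\cdot x}v\|_\sigma\leq N\|e^{k\cdot x}\Delta v\|_{\sigma'}$.
\end{lemma}

\begin{proof}
We may assume that $k=e_d$. The operator $e^{x^d}\Delta e^{-x^d}$ has symbol $P(\xi)=1-|\xi|^2-2i\xi^d$. We claim that
\begin{equation}\label{emb}
\|w\|_\sigma\leq N\|\,|P|^{1/2}\hat w\|_2,\qquad w\in W^1_2(\bR^d).
\end{equation}
On the set $\{|P|\geq1/2\}$ we have $|P|\geq c(1+|\xi|^2)$. Since $2\leq\sigma\leq2d/(d-2)$, the Sobolev embedding takes care of the corresponding part of $w$.

Let $w_\delta$ be the part of $w$ with frequencies in $\{\delta/2\leq|P|<\delta\}$, where $\delta=1/2,1/4,\dots$. There $|\xi^d|\leq\delta/2$, and $(\xi^1,\dots,\xi^{d-1})$ is within $9\delta/8$ of the unit sphere. Apply (B) for fixed $x^d$, and then Bernstein's inequality in $x^d$. This gives $\|w_\delta\|_{2d/(d-2)}\leq N\delta^{1/2+1/d}\|w_\delta\|_2$. By H\"older's inequality,
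\[
\|w_\delta\|_\sigma\leq N\delta^{(d+2)/(4q)}\|w_\delta\|_2 .
\]
Since $(d+2)/(4q)>1/2$, summation in $\delta$ yields \eqref{emb}.

Now take $w=e^{x^d}v$ and define $z$ by $\hat z=\hat wP/|P|$. By Plancherel's theorem and \eqref{emb} applied to $z$,
\[
\|\,|P|^{1/2}\hat w\|_2^2\leq N\|e^{x^d}\Delta v\|_{\sigma'}\|z\|_\sigma
\leq N\|e^{x^d}\Delta v\|_{\sigma'}\|\,|P|^{1/2}\hat w\|_2 .
\]
One more application of \eqref{emb} finishes the proof.
\end{proof}

For a symmetric matrix $H$ put
\[
\lambda(H)=\min\{He\cdot e+He'\cdot e':\ |e|=|e'|=1,\ e\cdot e'=0,\ e\cdot e_d\geq1/2\}.
\]
The function $\lambda$ is concave and superadditive, and it is not less than the sum of the two smallest eigenvalues. It measures the pseudoconvexity of weights whose gradient is close to $e_d$. We touch such weights from below by conformal images of linear ones. For earlier osculation arguments see \cite{So,W92}.

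\begin{lemma}\label{mobius}
There are $\delta_0,N_0>0$ with the following property. Let $|k-e_d|\leq1/2$, $\rho>0$, and let $H$ be a symmetric matrix with $|H|\rho\leq\delta_0$. Then there is a smooth $\varphi$ on $B_\rho$ such that $|D\varphi|\leq N_0$,
\begin{equation}\label{osc}
\tfrac14\lambda(H)|x|^2-N_0|H|^2|x|^3\leq k\cdot x+\tfrac12Hx\cdot x-\varphi(x)\leq N_0|H|\,|x|^2,
\end{equation}
\begin{equation}\label{carl}
\|e^\varphi v\|_\sigma\leq N_0\|e^\varphi\Delta v\|_{\sigma'},\qquad v\in C_0^\infty(B_\rho).
\end{equation}
\end{lemma}

\begin{proof}
For $a\in\bR^d$ with $|a|\rho\leq1/2$ let
\[
J=1-2a\cdot x+|a|^2|x|^2,\qquad T(x)=(x-|x|^2a)/J,\qquad \varphi=k\cdot T .
\]
The map $T$ is an inversion followed by a shift by $-a$ and another inversion. It is conformal with factor $1/J$, and $1/4\leq J\leq9/4$ in $B_\rho$. Using the Kelvin transform twice we get
\[
\Delta(J^{1-d/2}\,w\circ T)=J^{-1-d/2}(\Delta w)\circ T .
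\]
So \eqref{carl} follows from Lemma \ref{linear} by a change of variables.

Let $e=k/|k|$, and note that $e\cdot e_d\geq1/2$. Write $x=x_ee+x'$ and $a=a_ee+a'$ with $x',a'\perp e$. Then
\[
\varphi=k\cdot x+|k|\big[a_e(x_e^2-|x'|^2)+2x_e\,a'\cdot x'\big]+O(|a|^2|x|^3).
\]
Define $a$ by $2|k|a=He-\lambda(H)e/2$, so that $|a|\leq N|H|$. The quadratic part of the middle term in \eqref{osc} becomes
\[
\tfrac14\lambda(H)x_e^2+\tfrac12\big[Hx'\cdot x'+(He\cdot e-\tfrac12\lambda(H))|x'|^2\big]\geq\tfrac14\lambda(H)|x|^2 .
\]
This gives \eqref{osc}.
\end{proof}

Until the proof of Theorem \ref{main} we assume that $\bar b_\infty\leq\hat b$. For a solution $u$ introduce the continuous functions
\[
U(x)=\|u\|_{2,B_1(x)},\qquad \beta(x)=\|b\|_{2,B_1(x)} .
\]
By (A) we may test \eqref{eq} with $\chi^2\bar u$, where $\chi$ is a cut-off function, and
\[
\|b\chi u\|_2\leq N\hat b\,(\|\chi Du\|_2+\|uD\chi\|_2).
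\]
For small $\hat b$ the terms containing $b$ are absorbed, and we get
\begin{equation}\label{cacc}
\|Du\|_{2,B_{1/2}(x)}+\|bu\|_{2,B_{1/2}(x)}\leq NU(x).
\end{equation}
Also, by H\"older's inequality, for small $\hat b$
\begin{equation}\label{beta}
\beta\leq N\hat b,\qquad \int_{B_R}\beta^p\,dx\leq R^s\quad(R\geq1).
\end{equation}
We always suppose that $\hat b$ is this small. The constants below do not depend on $\hat b$. Finally, $U(x)\leq N\|U\|_{2,B_2(x)}$ by Fubini's theorem. Hence, if $|D\varphi|\leq N$,
\begin{equation}\label{point}
e^{\varphi(x)}U(x)\leq N\|e^\varphi U\|_{\sigma,B_2(x)} .
\end{equation}

\begin{lemma}\label{local}
Let $\rho\geq4$, let $\varphi$ be as in Lemma \ref{mobius}, and let $u$ be a solution in $B_{\rho+1}$. Then, with $N_1=N_1(d,p)$,
\[
\|e^\varphi U\|_{\sigma,B_\rho}\leq N_1\|\beta e^\varphi U\|_{\sigma',B_\rho}
+N_1\rho^d\sup_{B_\rho\setminus B_{\rho/2}}e^\varphi U .
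\]
\end{lemma}

\begin{proof}
Let $u_h$ be a standard mollification of $u$ at scale $h\leq1/2$. By \eqref{eq} and \eqref{cacc}, in $B_\rho$
\begin{equation}\label{moll}
|u_h|+|Du_h|\leq N(h)U,\qquad
|\Delta u_h(x)|\leq N(h)\int_{B_{1/2}(x)}(|f|+|g|)\leq N(h)\beta(x)U(x).
\end{equation}
Cover $B_{3/2}$ by finitely many balls $B_{1/2}(z_i)$ with $|z_i|\leq2$. By \eqref{cacc}, for $x\in B_{\rho-2}$
\[
\|u-u_h\|_{2,B_1(x)}\leq h\|Du\|_{2,B_{3/2}(x)}\leq Nh\sum_iU(x+z_i).
\]
Take $\chi\in C_0^\infty(B_\rho)$ equal to $1$ on $B_{\rho-1}$, with $C^2$-norm at most $N$. Since $|D\varphi|\leq N_0$ and $\sigma\geq2$, it follows that
\[
\|e^\varphi U\|_{\sigma,B_{\rho-2}}\leq N\|e^\varphi\chi u_h\|_\sigma+Nh\|e^\varphi U\|_{\sigma,B_\rho}.
\]
Fix $h$ so that the last coefficient is at most $1/2$. Now apply \eqref{carl} to $\chi u_h$ and use \eqref{moll}. The terms with derivatives of $\chi$, as well as the norm of $e^\varphi U$ over $B_\rho\setminus B_{\rho-2}$, are dominated by the last term in the assertion.
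\end{proof}

Next we construct the wells. The covering is of the kind used in the classical lemmas of Cartan and Frostman. Put $\gamma=1-3\ep$.

\begin{lemma}\label{wells}
Let $Z\subset\bR^d$ be finite and nonempty, and let $\ell\geq1$. Then $Z$ can be covered by finitely many cubes $Q_j$ meeting $Z$, with centers $x_j$ and sides $\ell_j\geq\ell$, so that $\sum_j\ell_j^\gamma\leq2\ell\,\#Z$ and the functions
\[
r_j=(\ell_j^2+|x-x_j|^2)^{1/2},\quad m=\min_jr_j,\quad
\psi=\sum_j\ell_j^\gamma r_j^\ep,\quad \omega=\sum_j\ell_j^\gamma r_j^{\ep-2}
\]
satisfy
\begin{gather}
\ell^\gamma m^{-2}\leq\omega\leq N/m,\qquad |D\psi|\leq N\ell^{-2\ep},\label{w1}\\
\lambda(D^2\psi)\geq\ep^2\omega,\qquad |D^2\psi|\leq N\omega,\qquad |D^3\psi|\leq N\omega/m.\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
Among the coverings of $Z$ by dyadic cubes with sides at least $\ell$ choose one that minimizes $\sum\ell_j^\gamma$. Comparison with the covering by the smallest admissible cubes gives the bound for this sum. By minimality, for every dyadic cube $Q$ with side $r$ we have $\sum_{Q_j\subset Q}\ell_j^\gamma\leq r^\gamma$. Therefore
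\[
\sum_{j:\,r_j(x)\leq r}\ell_j^\gamma\leq Nr^\gamma\qquad\text{for all }x,r.
\]
Summing over dyadic $r\geq m(x)$ we find that $|D\psi|\leq Nm^{-2\ep}$ and $\omega\leq Nm^{-1-2\ep}$. The lower bound for $\omega$ comes from a single term. This proves \eqref{w1}.

The Hessian of $r_j^\ep$ has the eigenvalue $\ep r_j^{\ep-2}$ with multiplicity at least $d-1$. The remaining eigenvalue is at least $\ep(\ep-1)r_j^{\ep-2}$. Also $|D^nr_j^\ep|\leq Nr_j^{\ep-n}$ for $n\leq3$. This proves \eqref{w2}.
\end{proof}

The following lemma is the core of the proof.

\begin{lemma}\label{core}
There are $R_0$ and $\hat b>0$, depending only on $d$ and $p$, with the following property. Let $\bar b_\infty\leq\hat b$ and $R\geq R_0$, let $u$ be a solution in $B_{R+1}$, and let $\Phi\in C^2(\bar B_R)$ satisfy
\begin{equation}\label{adm}
|D\Phi-e_d|\leq\frac14+\frac1{\ln R},\qquad \lambda(D^2\Phi)\geq R^{-1-3\ep}.
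\end{equation}
If $e^\Phi U$ attains its maximum over $B_R$ at the origin, then $U(0)=0$.
\end{lemma}

\begin{proof}
Below, $o(1)$ denotes quantities that tend to zero as $R\to\infty$ at a rate depending only on $d$ and $p$. We take $R_0$ so large that all assertions made for large $R$ hold for $R\geq R_0$. After that, using \eqref{beta}, we take $\hat b$ so small that
\begin{equation}\label{base}
\beta\leq R_0^{-\theta/\ep}.
\end{equation}
By induction we may assume that the lemma holds for all radii between $R_0$ and $R-1$, if there are any. Suppose that it fails for $R$, and normalize $u$ so that $e^{\Phi(0)}U(0)=1$.

\emph{Step 1. The weight.} Let $\beta_1=\beta I_{\beta\leq R^{-\theta}}I_{B_R}$ and $\beta_2=\beta I_{\beta>R^{-\theta}}I_{B_R}$. By \eqref{beta} and \eqref{param},
\begin{equation}\label{split}
\int\beta_1^{2q}\,dx\leq R^{s-\theta(2q-p)},\qquad \int\beta_2^q\,dx\leq R^{1-10\ep}.
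\end{equation}
Consider the minimal dyadic cubes over which the integral of $\beta_2^q$ exceeds $2^{-d}(4N_1)^{-q}$. They are disjoint. Choose a point of $B_R$ in each of them and call the resulting set $Z$. Then $\#Z\leq NR^{1-10\ep}$. A ball of radius $\rho$ is covered by $2^d$ dyadic cubes with sides less than $4\rho$, so that
\begin{equation}\label{far}
\dist(x,Z)>5d\rho\quad\Longrightarrow\quad\|\beta_2\|_{q,B_\rho(x)}\leq1/(4N_1).
\end{equation}

Apply Lemma \ref{wells} with $\ell=R^\ep$. If $Z$ is empty, put $\psi=\omega=0$ and $m=\infty$. We have $\sum\ell_j^\gamma\leq NR^{1-9\ep}$, and hence, for large $R$,
\[
R^\ep\leq\ell_j\leq R^{1-5\ep},\qquad 0\leq\psi\leq NR^{1-8\ep}\quad\text{in }B_R .
\]
By \eqref{base}, $Z$ is empty if $R^\ep\leq R_0$. So all the $\ell_j$ lie between $R_0$ and $R-1$.

Let $L=R^{1-4\ep}$, and let $\Phi_L$ be a mollification of $\Phi$ at scale $L$. In $\bar B_{R/2}$ it satisfies \eqref{adm}, since $\lambda$ is concave. In addition,
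\[
|\Phi_L-\Phi|\leq2L,\qquad |D^2\Phi_L|\leq N/L,\qquad |D^3\Phi_L|\leq N/L^2.
\]
For $|k|\leq R^{-4\ep}$ define on $\bar B_{R/2}$
\[
\Psi=\Phi_L-\tfrac18R^{-1-3\ep}|x|^2+\psi+k\cdot x,\qquad F_k=e^\Psi U .
\]
Then
\begin{equation}\label{Psi}
|D\Psi-e_d|\leq\frac14+\frac1{\ln R}+NR^{-2\ep^2},\qquad
\lambda(D^2\Psi)\geq\mu:=\tfrac12R^{-1-3\ep}+\ep^2\omega .
\end{equation}
Fix $k$ and put
\[
S=\max F_k,\qquad E=\{x\in\bar B_{R/2}:F_k(x)\geq R^{-d}S\}.
\]
We have $F_k(0)\geq e^{-NL}$ and $F_k(x)\leq\exp(NL-R^{-1-3\ep}|x|^2/8)$. Since $L=o(1)R^{1-3\ep}$, it follows that $E\subset B_{R/4}$ for large $R$.

\emph{Step 2. The set $E$ avoids the cubes.} We claim that $|x_0-x_j|>2d\ell_j$ for all $x_0\in E$ and all $j$. Suppose that this fails for some $x_0$ and $j$. Then in $B_{2\ell_j}(x_0)$ we have $\mu\geq c\,\ell_j^{-1-2\ep}\geq5\ell_j^{-1-3\ep}$. Consider
\[
\Phi'=\Psi-\ell_j^{-1-3\ep}|x-x_0|^2 .
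\]
By \eqref{Psi} and the inequality $1/\ln\ell_j\geq(1+5\ep)/\ln R$, this function satisfies \eqref{adm} in $B_{2\ell_j}(x_0)$ with $\ell_j$ in place of $R$.

At $x_0$ we have $e^{\Phi'}U\geq R^{-d}S$. Outside $B_{\ell_j}(x_0)$ we have $e^{\Phi'}U\leq S\exp(-\ell_j^{1-3\ep})<R^{-d}S$. So $e^{\Phi'}U$ has a positive maximum over $\bar B_{R/2}$ at some $y\in B_{\ell_j}(x_0)$. This contradicts the induction hypothesis applied in $B_{\ell_j}(y)$, and the claim follows.

Since the cubes $Q_j$ cover $Z$, the claim implies that
\begin{equation}\label{away}
\dist(x_0,Z)\geq m(x_0)/2,\qquad x_0\in E .
\end{equation}

\emph{Step 3. A local estimate.} Put
\[
\rho(x)=\mu(x)^{-1/2}\ln R,\qquad \rho'(x)=R^{-4\ep}\rho(x).
\]
By \eqref{w1},
\[
\ln R\leq\rho\leq R^{1/2+2\ep},\qquad \rho/m=o(1).
\]
The functions $r_j$ are $1$-Lipschitz. Hence $\omega$, $m$, $\mu$, and $\rho$ change only by factors $1+o(1)$ in $B_{2\rho(x)}(x)$.

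Fix $x_0\in E$, and write $\omega,m,\mu,\rho,\rho'$ for the values at $x_0$. Let $B=B_\rho(x_0)$ and $H=D^2\Psi(x_0)$. By \eqref{w1} and \eqref{w2},
\[
|H|\leq N(L^{-1}+\omega)\leq NR^{7\ep}\mu,\qquad \rho|H|=o(1),
\]
\[
\rho\big(|H|^2+\sup_B|D^3\Psi|\big)\leq N\rho\,(L^{-2}+\omega/m)=o(1)\mu .
\]
In the last relation we used that $\rho L^{-2}\leq R^{-3/2+10\ep}$ and $13\ep<1/2$. Apply Lemma \ref{mobius} at $x_0$ to the Taylor polynomial of $\Psi$, and add the constant $\Psi(x_0)$ to $\varphi$. Then in $B$
\begin{equation}\label{gap}
\tfrac18\mu|x-x_0|^2\leq\Psi-\varphi\leq NR^{7\ep}\mu|x-x_0|^2 .
\end{equation}

Now we use Lemma \ref{local}. By \eqref{gap}, its last term is at most $N_1R^dS\exp(-\ln^2R/32)$. By \eqref{point}, its left-hand side is at least $cR^{-d}S$. So the last term is absorbed. By \eqref{away}, \eqref{far}, and H\"older's inequality, the contribution of $\beta_2$ is absorbed too. Finally, \eqref{gap} shows that $\varphi\leq\Psi$ in $B$ and $\varphi\geq\Psi-1$ in $B_{\rho'}(x_0)$. We arrive at
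\begin{equation}\label{loc}
\|F_k\|_{\sigma,B_{\rho'}(x_0)}\leq N\|\beta_1F_k\|_{\sigma',B_\rho(x_0)} .
\end{equation}

\emph{Step 4. Summation and Wolff's lemma.} Take a maximal family of points $y_i\in E$ for which the balls $B_{\rho'(y_i)/3}(y_i)$ are disjoint. Since $\rho$ varies slowly, the balls $B_{\rho'(y_i)}(y_i)$ cover $E$, and no point belongs to more than $NR^{4d\ep}$ of the balls $B_{\rho(y_i)}(y_i)$. Raise \eqref{loc} to the power $\sigma'$ and sum over $i$. Since $\sigma'\leq\sigma$, this estimates $\|F_k\|_{\sigma,E}$.

The norm of $F_k$ over $B_{R/2}\setminus E$ is at most $NR^{-d/2}S$. By \eqref{point} this is $o(1)\|F_k\|_{\sigma,B_{R/2}}$. Hence, for every $|k|\leq R^{-4\ep}$,
\begin{equation}\label{glob}
0<\|F_k\|_{\sigma,B_{R/2}}\leq NR^{4d\ep}\|\beta_1F_k\|_{\sigma',B_{R/2}} .
\end{equation}

The function $\psi$ does not depend on $k$, so $F_k=e^{k\cdot x}F_0$. Apply (C) to the measure $(\beta_1F_0)^{\sigma'}I_{B_{R/2}}dx$ and the ball of radius $\sigma'R^{-4\ep}$ centered at the origin. We get vectors $k_j$ with $|k_j|\leq R^{-4\ep}$ and disjoint sets $E_j$ such that $\sum|E_j|^{-1}\geq cR^{-4d\ep}$ and
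\[
\|\beta_1F_{k_j}\|_{\sigma',B_{R/2}}\leq2\|\beta_1F_{k_j}\|_{\sigma',E_j\cap B_{R/2}}
\leq2\|\beta_1\|_{q,E_j}\|F_{k_j}\|_{\sigma,B_{R/2}} .
\]
By \eqref{glob}, $\|\beta_1\|_{q,E_j}\geq cR^{-4d\ep}$. The Cauchy--Schwarz inequality now gives
\[
\int\beta_1^{2q}\,dx\geq\sum_j|E_j|^{-1}\|\beta_1\|_{q,E_j}^{2q}\geq cR^{-4d(2q+1)\ep}.
\]
For large $R$ this contradicts \eqref{split} and \eqref{param}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Suppose that $u\not\equiv0$. Since $G$ is connected, there is a ball in which $u=0$ and whose boundary contains a point of the support of $u$. After a motion and a dilation we may assume that this point is the origin and the ball is $B_1(e_d)$. Then $2x^d\leq|x|^2$ on the support of $u$. Let
\[
\phi=x^d+24(x^d)^2-2|x|^2,
\]
so that $\lambda(D^2\phi)\geq4$. Take $\delta\in(0,1/1000)$ such that $\bar B_{3\delta}\subset G$ and $3\delta\leq r_0$. In $B_{3\delta}$ we have $|D\phi-e_d|\leq1/4$, and $\phi\leq-|x|^2$ on the support of $u$. Replacing $b$ with $bI_{B_{3\delta}}$ we achieve that $\bar b_\infty\leq\hat b$.

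For large $M$ put $R=\delta M$ and $\Phi(x)=M\phi(x/M)$. The function $u(x/M)$ is a solution in $B_{3R}$ with $M^{-1}b(x/M)$ in place of $b$, and this change preserves $\bar b_\infty$. Let $U$ be constructed from $u(x/M)$.

For $R\leq|x|\leq2R$ we have $e^\Phi U\leq CM^{d/2}e^{-\delta^2M}$, with $C$ independent of $M$. On the other hand, the origin is in the support of $u$. So the maximum of $U$ over the ball $|x|\leq\delta^2M/4$ stays bounded away from zero, and in this ball $\Phi\geq-\delta^2M/2$. Hence, for large $M$, the function $e^\Phi U$ has a positive maximum over $\bar B_{2R}$ at a point $y\in B_R$. Also $\lambda(D^2\Phi)\geq4/M\geq R^{-1-3\ep}$. This contradicts Lemma \ref{core} applied in $B_R(y)$.
\end{proof}

\section{Case when $p<d-1$}

\begin{theorem}\label{example}
Let $1\leq p<d-1$ and $\hat b>0$. Then there are a half-space $G=\{x^d>-T\}$ with $T>0$, a complex-valued $u\in C^\infty(G)$, and a function $b$ with $\bar b_1\leq\hat b$ such that
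\[
|\Delta u|\leq b|Du|\ \text{ in }G,\qquad u=0\ \text{ for }x^d\geq0,\qquad u\not\equiv0 .
\]
\end{theorem}

The drift will be concentrated near segments parallel to $e_d$. Each segment emits a wave which decays away from it, and whose decay rate along the segment increases with $x^d$. As in Meshkov's example \cite{Me}, we join such waves layer by layer, and we make the function harmonic where its gradient may vanish.

In this section $x=(y,t)$ with $y\in\bR^{d-1}$, and $\alpha=(d-2)/2$. The parameters of Section 2 are no longer in use. Fix $\gamma\in(0,1]$ with $(1+\gamma)p<d-1$, and put $\Gamma=4^{1/\gamma}$ and $K=20\Gamma$. The constants $N,c$ still depend only on $d$ and $p$. For a large number $A$ let
\[
h(r)=\frac{1}{(1+r)(1+r/A)\ln A}.
\]

\begin{lemma}\label{profile}
For large $A$ there is a smooth radial function $w=w(r)$ on $\bR^{d-1}$ such that $w=r^{-\alpha}e^{ir}$ for $r\geq A$ and
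\[
c\leq(1+r)^\alpha(|w|+|w'|)\leq N,\qquad (1+r)^\alpha|\Delta w+w|\leq Nh(r).
\]
\end{lemma}

\begin{proof}
Let $J$ be a nonzero smooth radial solution of $\Delta J+J=0$ in $\bR^{d-1}$. By the asymptotics of Bessel functions we can normalize it so that $r^\alpha J=e^{ir}+\zeta e^{-ir}+O(1/r)$ with a constant $\zeta$, and this relation may be differentiated. Also $|J|+|J'|>0$ everywhere.

Let $\chi$ be a fixed smooth function of $\ln r/\ln A$ which equals $1$ for $r\leq\sqrt A$ and $0$ for $r\geq A$. Put $W=\chi r^\alpha J+(1-\chi)e^{ir}$ and $w=r^{-\alpha}W$. For $r\leq\sqrt A$ we have $w=J$, and the estimates hold. For $r\geq\sqrt A$ the lower bound follows from $W'+iW=2ie^{ir}+O(1/r)$. The last estimate follows from
\[
r^\alpha(\Delta w+w)=W''+W-\alpha(\alpha-1)r^{-2}W
\]
and the bound $|\chi'|+|\chi''|\leq N/(r\ln A)$.
\end{proof}

Take a finite $F\subset\bR^{d-1}$ such that every point of $\bR^{d-1}$ is within $1/8$ of $\cL=F+\bZ^{d-1}$. For a generic choice of $F$, in any ball of radius $1/4$ any $d$ or fewer points of $\cL$ are affinely independent, and no $d+1$ of them lie on a sphere. Then the points of $\cL$ nearest to a given $y$ are affinely independent.

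By compactness there is $c_1\in(0,1/8)$ with the following property. Suppose that the set $\cL(y)$ of all $z\in\cL$ with $|y-z|\leq\dist(y,\cL)+c_1$ has more than one element. Then $\dist(y,\cL)\geq c_1$, and for all complex numbers $\zeta_z$
\begin{equation}\label{indep}
\Big|\sum_{z\in\cL(y)}\zeta_z\Big(-i\frac{y-z}{|y-z|},\,1\Big)\Big|\geq c_1\max_z|\zeta_z| .
\end{equation}

For $\kappa\in(0,1)$ and $M\geq1$ put $\rho(y)=\dist(y,\kappa\cL)$ and
\[
a_M(y,t)=(1+M\rho)^{-\alpha}\exp\big(-M(t^2/2+\kappa\rho-\rho^2/2)\big).
\]

\begin{lemma}\label{layer}
Let $A$ be large, $\kappa\leq\kappa_0(A)$, and $M\geq M_0(A,\kappa)$. Then there is a smooth function $V_M$ on $\bR^{d-1}\times[1,K]$, which is $\kappa\bZ^{d-1}$-periodic in $y$, such that
\begin{equation}\label{V}
|V_M|\leq Na_M,\quad cMa_M\leq|DV_M|\leq NMa_M,\quad |\Delta V_M|\leq NM^2h(M\rho)a_M .
\end{equation}
Each derivative of $V_M$ is bounded by a constant times a power of $M$.
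\end{lemma}

\begin{proof}
Let $\eta$ be a smooth function equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. For $r=|y|\leq\kappa$ put
\[
v=w(Mtr)\,e,\qquad e=t^\alpha\exp\big(-M[t^2/2+i\kappa t+\kappa r\eta(Mr)-r^2/2]\big).
\]
First we check that $v$ satisfies \eqref{V} with $r$ in place of $\rho$.

For $Mr\leq A$ direct differentiation gives, with $w,w',\Delta w$ evaluated at $Mtr$,
\[
(\partial_rv,\partial_tv)=Mte\big[(w',-w)+O(\kappa+1/M)\big],
\]
\[
\Delta v=M^2t^2e\big[\Delta w+w+O(\kappa+1/M)\big].
\]
The constants in $O$ depend on $A$. Since $h\geq h(A)$ on $[0,A]$, Lemma \ref{profile} yields the desired estimates for small $\kappa$ and large $M$.

For $Mr\geq A$ we have $v=(Mr)^{-\alpha}e^{-Mf(t-ir)}$, where $f(z)=z^2/2+i\kappa z$. Hence $\Delta v=-\alpha(\alpha-1)r^{-2}v$ and
\begin{equation}\label{grad}
Dv=-Mf'(t-ir)\,v\,\big[(-iy/r,1)+O(1/(Mr))\big],\qquad 1\leq|f'|\leq N.
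\end{equation}
This again gives the desired estimates.

Now define
\[
V_M(y,t)=\sum_{z\in\kappa\cL}\big(1-\eta(|y-z|/\kappa)\big)v(y-z,t).
\]
At any point at most $N$ terms are nonzero. We have $\rho\leq\kappa/8$. The function $\kappa r-r^2/2$ increases on $[0,\kappa]$, with slope at least $\kappa/2$ on $[0,\kappa/2]$. So the terms with $|y-z|>\rho+c_1\kappa$, along with their derivatives, are exponentially small in $M$ compared with $a_M$. They do not affect \eqref{V}.

In the remaining terms the cut-off factor is $1$, which gives the upper bounds in \eqref{V}. If only one term remains, the lower bound is already proved. Otherwise it follows from \eqref{grad} and \eqref{indep}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{example}]
We choose $A$ large, then $\kappa$ small, and then $n_0$ large. For $n\geq n_0$ put
\[
M_n=\Gamma^n,\quad \Lambda_n=2^nM_n,\quad t_n=2^nt+2K-9,\quad S_n=\{(y,t):1\leq t_n\leq K\}.
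\]
The slabs $S_n$ cover the part of $G=\{t_{n_0}>1\}$ where $t<0$. Only neighboring slabs meet, and
\[
S_n\cap S_{n+1}=\{K-4\leq t_n\leq K\}=\{1\leq t_{n+1}\leq9\}.
\]
Let $C_{n_0}=1$ and $C_{n+1}e^{-25M_{n+1}/2}=C_ne^{-(K-2)^2M_n/2}$. Then $C_{n+1}\leq e^{-M_n}C_n$. On $S_n$ define
\[
u_n=C_nV_{M_n}(2^ny,t_n),\quad a^{(n)}=C_na_{M_n}(2^ny,t_n),\quad b_n=\Lambda_nh(M_n\rho(2^ny)),
\]
and put $b_n=0$ outside $S_n$. By \eqref{V}, $|\Delta u_n|\leq Nb_n|Du_n|$. We set $u=u_n$ on the part of $S_n$ not covered by other slabs.

\emph{Step 1. Passing from $u_n$ to $u_{n+1}$.} On $S_n\cap S_{n+1}$ we use the coordinates $\Lambda_nx$, and we regard the first $d-1$ of them as a point of the torus with period $\kappa M_n$. Derivatives and distances in this step refer to these coordinates. Put
\[
a=\max(a^{(n)},a^{(n+1)}),\quad \beta=(b_n+b_{n+1})/\Lambda_n\leq N/\ln A,\quad \theta=\ln(a^{(n+1)}/a^{(n)}).
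\]
Then $|D\theta|\leq N$, and the derivative of $\theta$ along $e_d$ is $t_n-2\Gamma t_{n+1}\geq1$. For $t_n=K-2$ we have $|\theta|\leq N(\kappa^2M_n+\ln M_n)\leq M_n/2$. Hence $\theta\geq M_n/2$ for $t_n\geq K-1$, and $\theta\leq-M_n/2$ for $t_n\leq K-3$.

Cut off $u_n$ smoothly in $K-1<t_n<K$, cut off $u_{n+1}$ in $K-4<t_n<K-3$, and call the sum $v$. The errors caused by the cut-offs are exponentially small in $M_n$ compared with $a$. So, with a constant $N_2=N_2(d,p)$,
\begin{equation}\label{v}
|\Delta v|\leq N\beta a\ \text{ everywhere},\qquad |Dv|\geq ca\ \text{ where }|\theta|\geq N_2 .
\end{equation}

It remains to correct $v$ in the layer $\Omega=\{|\theta|<N_2+3\}$. A shift of length $r$ orthogonal to $e_d$ changes $\ln a^{(n)}$, $\ln a^{(n+1)}$, and $\ln\beta$ by at most $N\kappa r+N\ln(2+r)$. Since $\theta$ grows along $e_d$ at rate at least $1$, the same bound holds for the difference of the last coordinates of two points of $\Omega$ at distance $r$. Therefore
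\begin{equation}\label{temp}
(\beta a)(x')\leq N(2+|x-x'|)^Ne^{N\kappa|x-x'|}(\beta a)(x),\qquad x,x'\in\Omega .
\end{equation}

Let $z$ be the variational solution of $\Delta z=\Delta v$ in $\Omega$ with zero boundary data. The sections of $\Omega$ parallel to $e_d$ have length at most $2N_2+6$. So Poincar\'e's inequality holds in $\Omega$ with a constant $N$. Fix $x\in\Omega$, put $\phi(x')=e^{-\delta|x'-x|}$, and test the equation with $\phi^2\bar z$. We get
\[
\|\phi z\|_{2,\Omega}^2\leq N\|D(\phi z)\|_{2,\Omega}^2
\leq N\delta^2\|\phi z\|_{2,\Omega}^2+N\|\phi\Delta v\|_{2,\Omega}\|\phi z\|_{2,\Omega}.
\]
Fix a small $\delta=\delta(d,p)$. If $\kappa$ is small enough, \eqref{v} and \eqref{temp} give $\|\phi z\|_{2,\Omega}\leq N(\beta a)(x)$. By interior estimates, $|z|+|Dz|\leq N\beta a$ where $|\theta|\leq N_2+2$.

Since $\theta$ is Lipschitz, there is a smooth $\chi$ equal to $1$ where $|\theta|\leq N_2$ and to $0$ where $|\theta|\geq N_2+2$, whose derivatives of each order are bounded in terms of $d$ and $p$. Set $u=v-\chi z$. Then $\Delta u=0$ where $|\theta|<N_2$. Elsewhere $|\Delta u|\leq N\beta a$ and $|Du|\geq(c-N/\ln A)a$. For large $A$ this yields $|\Delta u|\leq N\beta|Du|$.

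\emph{Step 2. Conclusion.} We return to the original coordinates and put $u=0$ for $t\geq0$. Then
\[
|\Delta u|\leq b|Du|,\qquad b=N\sum_{n\geq n_0}b_n .
\]
Each derivative of $u$ is bounded on $S_n$ by a constant times a power of $M_n$ times $e^{-M_{n-2}}$. So $u\in C^\infty(G)$, and clearly $u\not\equiv0$.

We have $h(r)\leq1/(r\ln A)$ and $h(r)\leq A^\gamma r^{-1-\gamma}$. Since $M_n^\gamma=4^n$, it follows that
\[
b_n\leq\frac1{\dist(y,2^{-n}\kappa\cL)\ln A},\qquad b_n\leq2^{-n}A^\gamma\rho(2^ny)^{-1-\gamma}.
\]
Let $B'$ be a ball in $\bR^{d-1}$ of radius $r\leq1$. If $r\leq2^{-n}\kappa$, the first bound gives, for each $t$,
\begin{equation}\label{slice}
\int_{B'}b_n^p\,dy\leq N(\ln A)^{-p}r^{d-1-p}.
\end{equation}
If $r>2^{-n}\kappa$, we use the second bound, periodicity, and the inequality $(1+\gamma)p<d-1$. They show that the integral is at most $N(A,\kappa)2^{-np}r^{d-1}$. For large $n_0$ this again implies \eqref{slice}. For each $t$ at most two of the $b_n$ are nonzero. Integrating in $t$ we get $\bar b_1\leq N/\ln A$, which is less than $\hat b$ for large $A$.
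\end{proof}

\begin{remark}
For $d\geq4$ we can take $p\in(2,d-1)$. By (A), the drift then satisfies $\|bv\|_2\leq\delta\|Dv\|_2$ for all $v$ supported in a unit ball, with $\delta$ as small as we wish. So in these dimensions a small form bound on the drift does not imply unique continuation.
\end{remark}

\section{Application to magnetic Schr\"odinger equations}

For $d=3$ Theorem \ref{main} covers the whole range $p>2$ of the Fefferman--Phong inequality. This leads to a gauge-invariant condition in which the magnetic field enters on the same footing as the electric potential. The case of zero field is due to Chanillo and Sawyer \cite{CS}.

\begin{theorem}
Let $d=3$ and $\pi\in(1,3/2)$. There is $\delta=\delta(\pi)>0$ with the following property. Let $A\in L_{2,\loc}(\bR^3;\bR^3)$. Suppose that $\curl A$ and $V$ are functions such that, for some $r_0>0$,
\[
r^{2-3/\pi}\big\|\,|\curl A|+|V|\,\big\|_{\pi,B_r(x)}\leq\delta\qquad\text{for all }x\text{ and }r\leq r_0 .
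\]
Let $u$ and $(D-iA)u$ belong to $L_{2,\loc}(G)$, and let $(D-iA)^2u=Vu$ in $G$. If $u$ vanishes on a nonempty open set, then $u=0$ in $G$.
\end{theorem}

\begin{proof}
Since $G$ is connected, it suffices to prove the assertion in a ball $B_r(x)$ with $3r\leq r_0$ and $\bar B_{3r}(x)\subset G$. Take $\chi\in C_0^\infty(B_{3r}(x))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{2r}(x)$. Write
\[
\chi A=A'+D\phi,\qquad A'=\curl(-\Delta)^{-1}(\chi\curl A+D\chi\times A),
\]
where $\phi\in W^1_{2,\loc}$ is real. In $B_r(x)$ the term $D\chi\times A$ contributes a bounded function to $A'$. The other term is dominated by the Riesz potential of order one of $\chi|\curl A|$. By Adams's theorem \cite{Ad}, for this potential the quantity \eqref{morrey} with $p=2\pi$ and $R=\infty$ is at most $N\delta$. Thus $b=(|A'|+|V|^{1/2})I_{B_r(x)}$ satisfies the assumption of Theorem \ref{main} with $p=2\pi$, if $\delta$ is small.

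Put $v=e^{-i\phi}u$. Then $(D-iA')v\in L_2(B_r(x))$ and $(D-iA')^2v=Vv$ in $B_r(x)$. By the diamagnetic inequality $|v|=|u|\in W^1_{2,\loc}$. Hence $bv\in L_{2,\loc}$ by (A), and so $v\in W^1_{2,\loc}(B_r(x))$. Finally,
\[
\Delta v=\Div(iA'v)+iA'\cdot Dv+(|A'|^2+V)v,
\]
which is of the form \eqref{eq}. Theorem \ref{main} applies.
\end{proof}

\end{document}
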